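\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\norm[1]{\left\| #1 \right\|}
\newcommand\set[1]{\left\{ #1 \right\}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylemma}{Lemma}[section]
\newtheorem{myq}{Question}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{Remark}{Remark}

\title[Logarithmic dimension of spectral measures]{A short proof of the logarithmic dimension bound for half-line spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landrigan and Powell proved that a positive upper Lyapunov exponent forces the spectral measure of a half-line Schr\"odinger operator to have at most logarithmic dimension, for every boundary phase, and that the logarithmic scale is attained. We derive both statements from two elementary inequalities, without Borel transforms or subordinacy theory. The upper bound is obtained for every gauge $\rho$ with $\rho(t)/t$ integrable at zero. Sharpness is shown by an explicit operator whose whole spectral measure is continuous for the gauge $1/\ln(1/t)$ itself. The same inequalities give the dimension of the sparse barrier model for every boundary phase.
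\end{abstract}

\maketitle

\section{Introduction}

Exponential growth of transfer matrices makes spectral measures so singular that power-law Hausdorff measures cannot tell them apart. Their natural scale is the gauge $g(t)=1/\ln(1/t)$. This paper concerns the following question.

\begin{myq}
How singular must the spectral measure of a half-line Schr\"odinger operator be where the upper Lyapunov exponent is positive?
\end{myq}

In 1999, Jitomirskaya and Last \cite{JL} used power-law subordinacy to show that it has Hausdorff dimension zero. In 2001, Landrigan \cite{Lan} improved this to $g^{1+\epsilon}$-singularity.

In 2007, Simon \cite{Simon} showed by potential theory that, for ergodic operators with positive Lyapunov exponent, the spectral measure is almost surely carried by a set of zero capacity. Such a set is null for every gauge $\rho$ with
\begin{equation}\label{eq:integral}
\int_0 \frac{\rho(t)}{t}\,dt<\infty .
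\end{equation}
Goldsheid and Sodin \cite{GS} extend this to matrix potentials and survey related work, including a non-ergodic form of Simon's theorem due to Poltoratski and Remling.

In 2021, Landrigan and Powell \cite[Theorem 2.3]{LP} treated arbitrary potentials and boundary phases, assuming only that the upper Lyapunov exponent is positive. They bounded the dimension by
\[
f_\delta(t)=\frac{1}{\ln(1/t)\,(\ln\ln(1/t))^{1+\delta}},\qquad \delta>0,
\]
and they showed, using sparse barriers \cite[Theorem 2.4]{LP}, that the dimension can be at least $g^{1-\epsilon}$. They also raised the next question, which falls between these two bounds.

\begin{myq}\label{q:g}
Must the spectral measure be $g$-singular where the upper Lyapunov exponent is positive?
\end{myq}

The only proof of their theorem that we know is the original one. It combines the Rogers--Taylor density theorem, a comparison between densities and Borel transforms, the Jitomirskaya--Last inequality for the Weyl function, and a bound on generalized eigenfunctions that is accurate up to logarithms. The sparse example needs in addition a case analysis over length scales and, for its best upper bound, Boole's equality and spectral averaging.

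We give a short proof which uses only the spectral theorem and, for one statement about essential spectrum, Weyl's criterion. For the upper bound, we observe that a typical energy at which the transfer matrix becomes exponentially large before site $N$ is exponentially close to one of the $N$ eigenvalues of the box $[1,N]$. Taking $N=2^k$ gives an explicit cover, whose $\rho$-sum converges under \eqref{eq:integral}. For sharpness, we use a potential that is symmetric on every interval $(0,2^k)$. The symmetry makes the squared norm of a typical solution double from one dyadic scale to the next.

The conclusions are somewhat stronger than those of \cite{LP}. The gauge $f_\delta$ is replaced by any gauge obeying \eqref{eq:integral}. The example is $g$-continuous, so the answer to Question \ref{q:g} is no. For sparse barriers, no boundary phases have to be excluded.

Several ingredients are borrowed. Covering a carrier of a spectral measure by small intervals around eigenvalues goes back at least to del Rio, Jitomirskaya, Last and Simon \cite{dRJLS}. It is used for rank one perturbations in \cite[Section 6]{LP}, and Sodin \cite{Sodin} links approximation by eigenvalues to \eqref{eq:integral} for random operators. Lemma \ref{lem:mass} is in substance one half of the Jitomirskaya--Last inequality (see also \cite{KKL} and \cite[Appendix A]{DT}). We use their variation of constants, applied to a spectral projection in place of the Weyl solution. Our example belongs to the class of hierarchical potentials, for which singular continuous spectrum was studied by Kunz, Livi and S\"ut\H{o} \cite{KLS}. The use of reflections to prevent decay is familiar from Jitomirskaya and Simon \cite{JS}. The sparse barrier model comes from \cite{JL,LP}. For barriers of power-law height, Tcheremchantsev \cite{Tch} found its dimension for every boundary phase.

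Section \ref{sec:main} contains definitions and statements, and Section \ref{sec:haus} two standard facts about Hausdorff measures. In Section \ref{sec:half} we prove the two inequalities and the upper bound. Section \ref{sec:dyadic} completes the proof of the main theorem, and Section \ref{sec:sparse} treats sparse barriers.

\section{Preliminaries and main results}\label{sec:main}

We follow the terminology of \cite{LP}.

\begin{mydef}
A \emph{gauge} is a positive, continuous, increasing function $\rho(t)$, defined for small $t>0$, with $\rho(0+)=0$. Its Hausdorff measure is
\[
h^\rho(S)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\rho(\operatorname{diam}F_i): S\subset\bigcup_iF_i,\ \operatorname{diam}F_i\le\delta\Big\}.
\]
We write $\rho\prec\xi$ if $\xi(t)/\rho(t)\to0$ as $t\to0$, and $\rho\precsim\xi$ if this ratio has a finite limit. A Borel measure is \emph{$\rho$-singular} if it is carried by an $h^\rho$-null set, and \emph{$\rho$-continuous} if it vanishes on all such sets.
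\end{mydef}

\begin{mydef}
A \emph{complete family} is a family of gauges $\F=\set{\rho_\alpha}$, indexed by an interval, with $\rho_\alpha\prec\rho_{\alpha'}$ for $\alpha<\alpha'$. The dimensions $\dim^+_\F(\mu)$ and $\dim^-_\F(\mu)$ are the members of $\F$ with indices
\[
\inf\set{\alpha:\mu\text{ is $\rho_\alpha$-singular}}\quad\text{and}\quad\sup\set{\alpha:\mu\text{ is $\rho_\alpha$-continuous}}.
\]
An index outside the interval stands for a symbol below or above all of $\F$. If the two dimensions agree, their value is written $\dim_\F(\mu)$.
\end{mydef}

If $\rho\prec\xi$, then every $h^\rho$-null set is $h^\xi$-null. So $\xi$-continuity implies $\rho$-continuity, and $\dim_\F^-(\mu)\precsim\dim_\F^+(\mu)$ whenever $\mu\neq0$.

\subsection{Half-line operators}
Let $V$ be any real sequence on $\Z^+=\set{1,2,\dots}$, and let
\[
(H_\theta\psi)(n)=\psi(n-1)+\psi(n+1)+V(n)\psi(n),\qquad \psi(0)\cos\theta+\psi(1)\sin\theta=0 .
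\]
For $|\theta|<\pi/2$ this is the Dirichlet operator ($\psi(0)=0$) with $V(1)$ replaced by $V(1)-\tan\theta$. For $\theta=\pi/2$ it is the Dirichlet operator with potential $V(\cdot+1)$. We always absorb the phase into the potential in this way. We write $H$ for the resulting self-adjoint operator on $l^2(\Z^+)$, and $\mu=\mu_\theta$ for the spectral measure of $\delta_1$.

For $E\in\R$, let $u_1$ and $u_2$ solve
\begin{equation}\label{eq:sch}
u(n-1)+u(n+1)+V(n)u(n)=Eu(n),\qquad n\ge1,
\end{equation}
with $u_1(0)=u_2(1)=0$ and $u_1(1)=u_2(0)=1$. Put $\norm{u}_N^2=\sum_{n=1}^N|u(n)|^2$. The transfer matrices are
\[
\Phi_n=\begin{pmatrix}u_1(n+1)&u_2(n+1)\\u_1(n)&u_2(n)\end{pmatrix}=T_n\cdots T_1,\qquad T_n=\begin{pmatrix}E-V(n)&-1\\1&0\end{pmatrix}.
\]
The \emph{upper Lyapunov exponent} is $L^*(E)=\limsup_{n}\frac1n\ln\norm{\Phi_n}$; it does not depend on $\theta$. Since $\det\Phi_n=1$, we have $\|\Phi_n^{-1}\|=\norm{\Phi_n}$. Looking at the columns of $\Phi_n$, and at $T_n=\Phi_n\Phi_{n-1}^{-1}$, we get for $n\ge1$
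\begin{equation}\label{eq:phi}
\norm{\Phi_n}\le\norm{u_1}_{n+1}+\norm{u_2}_{n+1},\qquad |E-V(n)|\le\norm{\Phi_n}\norm{\Phi_{n-1}} .
\end{equation}

Our main result contains \cite[Theorem 2.3]{LP}.

\begin{mythm}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] Let $V$ and $\theta$ be arbitrary, and suppose that $L^*>0$ on a Borel set $A$. Then $\mu(A\cap\cdot)$ is $\rho$-singular for every gauge $\rho$ obeying \eqref{eq:integral}. In particular, $\dim_\F^+(\mu(A\cap\cdot))\precsim f_\delta$ for every complete family $\F$ containing $f_\delta$.
\item[(ii)] Let $\theta=0$, and let
\[
V(n)=\exp(2^j)\quad\text{when $n$ is an odd multiple of $2^j$},\qquad j=0,1,2,\dots
\]
Then $L^*(E)\ge1/2$ for every $E\in\R$, and $\mu$ is $g$-continuous. In particular, $g^{1-\epsilon}\precsim\dim_\F^-(\mu)$ for every complete family $\F$ containing $g^{1-\epsilon}$.
\end{enumerate}
\end{mythm}

\subsection{Sparse barriers}
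Let $\beta$ be positive, continuous and strictly increasing to infinity, and assume that
\begin{equation}\label{eq:doubling}
\beta^{-1}(y^2)=O(\beta^{-1}(y)),\qquad y\to\infty .
\end{equation}
This holds when $\ln\beta$ is convex, as assumed in \cite{LP}, because $\beta^{-1}(e^s)$ is then concave. Put $G(t)=1/\beta^{-1}(1/t^2)$. Let $2\le L_1<L_2<\cdots$ be integers with
\begin{equation}\label{eq:sparse}
\ln\beta(L_k)=o(\ln L_{k+1}).
\end{equation}
The choice in \cite{LP} is $L_{k+1}=\beta(L_k)^k$, up to rounding. Fix $\eta>0$, let $V(L_k)=\beta(L_k)^\eta$, and let $V=0$ elsewhere.

\begin{mythm}\label{thm:sparse}
For this potential and every boundary phase $\theta$:
\begin{enumerate}
\item[(i)] the essential spectrum is $[-2,2]$;
\item[(ii)] $\mu_\theta((-2,2)\cap\cdot)$ is nonzero and $G^{1-\epsilon}$-continuous for every $0<\epsilon<1$;
\item[(iii)] $\mu_\theta$ is $\rho$-singular for every gauge $\rho\succ G$.
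\end{enumerate}
Hence, if a complete family $\F$ contains $G^{1-\epsilon}$, $G$ and some $\rho\succ G$, then
\[
G^{1-\epsilon}\precsim\dim^-_\F(\mu_\theta((-2,2)\cap\cdot))\precsim\dim^+_\F(\mu_\theta((-2,2)\cap\cdot))\precsim\dim^+_\F(\mu_\theta)\precsim G .
\]
\end{mythm}

\begin{Remark}
For $\eta=1$ this contains \cite[Theorem 2.4]{LP}, where the last inequality is obtained for almost every $\theta$. For $\eta\ne1$, the arXiv version of that theorem has $G^{1/\eta}$ in place of $G$. This needs correcting, since by Theorem \ref{thm:sparse} the power $\eta$ does not change the exponent of $G$. The gauge $G^{1/\eta}$ does arise if $\beta(x)$ is replaced by $\beta(x^\eta)$ throughout the construction. That function also obeys \eqref{eq:doubling}, so Theorem \ref{thm:sparse} covers this reading too.
\end{Remark}

\section{Hausdorff singularity and continuity}\label{sec:haus}

We need the Hausdorff--Cantelli lemma and the mass distribution principle. Both are standard and follow directly from the definition of $h^\rho$.

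\begin{mylemma}\label{lem:cantelli}
Let $J_k$ be a union of $N_k$ intervals of length $t_k$, where $t_k\to0$. If $\sum_kN_k\rho(t_k)<\infty$, then $h^\rho(\limsup J_k)=0$.
\end{mylemma}

\begin{proof}
The intervals with $k\ge K$ cover $\limsup J_k$. Let $K\to\infty$.
\end{proof}

\begin{mylemma}\label{lem:mdp}
Suppose that $\mu([E-r,E+r])=O(\rho(r))$ as $r\to0$ for each $E$ in a Borel set $B$, with constants that may depend on $E$. Then $\mu(B\cap\cdot)$ is $\rho$-continuous.
\end{mylemma}

\begin{proof}
Let $B_m$ be the set of $E$ such that $\mu([E-r,E+r])\le m\rho(r)$ for all $r\le1/m$. A set of diameter $r\le1/m$ that meets $B_m$ has outer $\mu$-measure at most $m\rho(r)$. So if $h^\rho(S)=0$, then each $S\cap B_m$ is $\mu$-null. The sets $B_m$ cover $B$.
\end{proof}

\section{Half-line estimates}\label{sec:half}

We begin with a well-known bound (cf.\ \cite{LS}). The value $u_1(n)$ is a polynomial $p_n(E)$, and induction using \eqref{eq:sch} gives $p_n(H)\delta_1=\delta_n$. Thus $\delta_1$ is cyclic and $\int u_1(n)^2\,d\mu=1$. It follows that $\sum_n n^{-2}u_1(n)^2$ is finite $\mu$-a.e., so that $\mu$ is carried by the Borel set
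\[
Z=\set{E\in\R:\norm{u_1}_N=O(N)}.
\]

Let $H_N$ be the upper left $N\times N$ block of $H$, and let $d_N(E)=\dist(E,\sigma(H_N))$. The first of our two inequalities gives singularity, and the second gives continuity.

\begin{mylemma}\label{lem:dist}
For all $E\in\R$ and $N\ge1$,
\[
d_N(E)\norm{u_2}_N\le2\norm{u_1}_N .
\]
\end{mylemma}

\begin{proof}
Assume $d_N(E)>0$ and put $w=(H_N-E)^{-1}\delta_1$, so that $\norm{w}_N\le1/d_N(E)$. Extended by $w(0)=-1$ and $w(N+1)=0$, this vector solves \eqref{eq:sch} for $1\le n\le N$. Hence $u_2=w(1)u_1-w$ on $[1,N]$. Take norms and use $\norm{u_1}_N\ge1$.
\end{proof}

\begin{mylemma}\label{lem:mass}
For all $E\in\R$, $r>0$ and $N\ge1$,
\[
\mu([E-r,E+r])^{1/2}\le\norm{u_1}_N^{-1}+2r\norm{u_2}_N .
\]
\end{mylemma}

\begin{proof}
Let $I=[E-r,E+r]$, $\psi=\chi_I(H)\delta_1$ and $f=(H-E)\psi$. Then $\psi(1)=\norm{\psi}^2=\mu(I)$ and $\norm{f}\le r\norm{\psi}$. By variation of constants,
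\[
\psi(n)=\psi(1)u_1(n)+u_1(n)\sum_{j=1}^{n-1}u_2(j)f(j)-u_2(n)\sum_{j=1}^{n-1}u_1(j)f(j).
\]
Bound the two sums by Cauchy--Schwarz and take norms on $[1,N]$. This gives
\[
\norm{\psi}^2\norm{u_1}_N\le\norm{\psi}+2r\norm{u_1}_N\norm{u_2}_N\norm{\psi},
\]
which is the claim.
\end{proof}

The upper bound uses only the first inequality.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $E\in A\cap Z$. By \eqref{eq:phi}, there is $c>0$ such that $\norm{u_2}_n\ge e^{2cn}$ for infinitely many $n$. Rounding $n$ up to a power of two, we get $\norm{u_2}_N\ge e^{cN}$ for infinitely many $N=2^k$. For these $N$, Lemma \ref{lem:dist} gives $d_N(E)=O(Ne^{-cN})$. So, for any positive integer $j$ with $2^{-j}<c$, the energy $E$ lies in
\[
S_j=\limsup_{k\to\infty}\set{x\in\R:2d_{2^k}(x)\le\exp(-2^{k-j})}.
\]
The $k$-th set here is a union of $2^k$ intervals of length $\exp(-2^{k-j})$. Since $\rho$ is increasing,
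\[
2^k\rho\big(\exp(-2^{k-j})\big)\le2^{j+1}\int_{2^{k-j-1}}^{2^{k-j}}\rho(e^{-s})\,ds
\]
for large $k$, and the right side is summable in $k$ by \eqref{eq:integral}. Lemma \ref{lem:cantelli} gives $h^\rho(S_j)=0$ for every $j$. Hence $h^\rho(A\cap Z)=0$. Finally, $f_\delta$ obeys \eqref{eq:integral}, because $f_\delta(e^{-s})=s^{-1}(\ln s)^{-1-\delta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:dyadic}

In this section $N\ge2$ runs over the powers of two. Since $V(N)=e^N$, the second inequality in \eqref{eq:phi} gives $L^*(E)\ge1/2$ for every $E$. Continuity will follow from the next lemma.

\begin{mylemma}\label{lem:dyadic}
For each $E\in Z$ there are $c,C>0$ such that
\[
\norm{u_2}_N\le Ce^{2N/3}\qquad\text{and}\qquad\norm{u_1}_N^2\ge cN .
\]
\end{mylemma}

\begin{proof}
All constants may depend on $E$. For $0<n<N$ we have $V(N\pm n)=V(n)$. So if $w$ solves \eqref{eq:sch}, then $w(N\pm\cdot)$ solves it for $0<n<N$, and therefore
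\begin{equation}\label{eq:sym}
w(N\pm n)=w(N\pm1)\,u_1(n)+w(N)\,u_2(n),\qquad0\le n\le N .
\end{equation}

We first bound $u_2$. The Wronskian $u_1(N-n-1)u_2(n)-u_1(N-n)u_2(n+1)$ takes the same value at $n=0$ and at $n=N-1$. Thus $u_2(N)=-u_1(N-1)=O(N)$, and \eqref{eq:sch} gives $|u_2(N+1)|\le CNe^N+\norm{u_2}_N$. Now \eqref{eq:sym}, with $w=u_2$ and the plus sign, yields
\[
\norm{u_2}_{2N}\le CN\norm{u_2}_N+CN^2e^N .
\]
Hence $x_N=e^{-2N/3}\norm{u_2}_N$ obeys $x_{2N}\le(x_N+1)/2$ for large $N$, and so it is bounded.

We turn to $u_1$. Equation \eqref{eq:sch} at the site $N$ gives $u_1(N)=O(Ne^{-N})$. So \eqref{eq:sym}, with $w=u_1$ and the minus sign, becomes
\[
u_1(N-n)=u_1(N-1)\,u_1(n)+O(Ne^{-N/3}),
\]
uniformly in $0\le n\le N$. The case $n=N-1$ says that $u_1(N-1)^2=1+O(Ne^{-N/3})$. Squaring the display therefore gives
\[
u_1(N-n)^2=u_1(n)^2+O(N^3e^{-N/3}).
\]
Sum over $0\le n<N/2$ and use $u_1(N/2)\to0$. The result is
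\[
\norm{u_1}_N^2=2\norm{u_1}_{N/2}^2+o(1).
\]
So from some scale on, $\norm{u_1}_N^2-\frac12$ at least doubles when $N$ doubles. This quantity is never less than $\frac12$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $E\in Z$. For small $r$, choose $N$ with $N\le\ln(1/r)<2N$. By Lemmas \ref{lem:mass} and \ref{lem:dyadic},
\[
\mu([E-r,E+r])\le\big((cN)^{-1/2}+2Ce^{-N/3}\big)^2=O(1/N)=O(g(r)).
\]
Since $Z$ carries $\mu$, Lemma \ref{lem:mdp} shows that $\mu$ is $g$-continuous.
\end{proof}

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

High barriers make the transfer matrices large at the same sites for all energies. There is then no need to sum over all scales.

\begin{mylemma}\label{lem:barrier}
Let $V$ be any potential. Suppose that $n_k\to\infty$, that $v_k=|V(n_k)|\ge n_k^5$, and that $n_k\,\rho(v_k^{-1/4})\to0$. Then $\mu$ is $\rho$-singular.
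\end{mylemma}

\begin{proof}
Passing to a subsequence, assume that $\sum_k(n_k+1)\rho(v_k^{-1/4})<\infty$. Let $E\in Z$. Then $\norm{u_1}_{n_k+1}=O(v_k^{1/5})$, so \eqref{eq:phi} gives $\norm{u_2}_{n_k+1}\ge\frac12v_k^{1/2}$ for large $k$. By Lemma \ref{lem:dist}, $2d_{n_k+1}(E)\le v_k^{-1/4}$ for large $k$. Lemma \ref{lem:cantelli} now gives $h^\rho(Z)=0$.
\end{proof}

Write $b_k=\beta(L_k)$. Iterating \eqref{eq:doubling} shows that $\beta^{-1}(y)$ is at most a power of $\ln y$ for large $y$, so $\beta$ grows faster than every power. It also shows that, for each fixed $a>0$,
\begin{equation}\label{eq:G}
G(b_k^{-a})=1/\beta^{-1}(b_k^{2a})\asymp1/L_k ,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants.

\begin{proof}[Proof of Theorem \ref{thm:sparse}(i)]
Plane waves cut off to the long intervals where $V=0$ give Weyl sequences for every $E\in[-2,2]$. Conversely, let $\psi_j$ be unit vectors tending weakly to zero, with $\norm{(H-E)\psi_j}\to0$. Then $\norm{V\psi_j}$ is bounded. The nonzero values of $V$ tend to infinity, so $\sum_{n>R}|V(n)||\psi_j(n)|^2\to0$ as $R\to\infty$, uniformly in $j$. For fixed $R$, the sum over $n\le R$ tends to zero as $j\to\infty$. Hence $\langle\psi_j,V\psi_j\rangle\to0$, and $|E|=\lim_j|\langle\psi_j,(H-V)\psi_j\rangle|\le2$.
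\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}(ii)]
The measure is nonzero by (i), since $\delta_1$ is cyclic. Fix $E\in(-2,2)$. The powers of the free transfer matrix are then bounded. So for $0\le n\le L_{k+1}-2$ and large $k$,
\[
\norm{\Phi_n}\le\prod_{j=1}^k(Cb_j^\eta)\le b_k^{2\eta}=:P,
\]
where $C=C(E,\theta)$. The second inequality holds because $b_{j+1}\ge L_{j+1}\ge b_j^3$ for large $j$. Both columns of $\Phi_n$ thus have length between $1/P$ and $P$. For $N<L_{k+1}$ it follows that
\[
\norm{u_1}_N^2\ge N/(2P^2),\qquad\norm{u_2}_N^2\le NP^2 .
\]
If also $N\le1/r$, Lemma \ref{lem:mass} gives $\mu([E-r,E+r])\le16P^2/N$. For $r\le 1$, taking the largest such $N$, we obtain
\[
\mu([E-r,E+r])\le32\,b_k^{4\eta}\max\set{r,\,1/L_{k+1}}.
\]
Given a small $r$, choose $k$ with $b_{k+1}^{-8\eta}<r\le b_k^{-8\eta}$. Then $b_k^{4\eta}r\le r^{1/2}=O(G(r))$. By \eqref{eq:sparse} and \eqref{eq:G},
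\[
b_k^{4\eta}/L_{k+1}\le L_{k+1}^{-(1-\epsilon)}=O(G(r)^{1-\epsilon}).
\]
Lemma \ref{lem:mdp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}(iii)]
If $\rho\succ G$, then $L_k\,\rho(b_k^{-\eta/4})\to0$ by \eqref{eq:G}. Also $b_k^\eta\ge L_k^5$ for large $k$. Apply Lemma \ref{lem:barrier} with $n_k=L_k$, or with $n_k=L_k-1$ if $\theta=\pi/2$.
\end{proof}

\begin{Remark}
Lemma \ref{lem:barrier}, with $n_k=2^k$, also shows that the measure in Theorem \ref{thm:main}(ii) is $\rho$-singular for every $\rho\succ g$. So that measure has $\dim_\F(\mu)=g$ for every complete family that contains $g$ and some $\rho\succ g$. We do not know whether Theorem \ref{thm:main}(i) holds for any gauge $\rho\succ g$ that violates \eqref{eq:integral}.
\end{Remark}

\end{document}
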